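\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Counting differentials with fixed residues by words}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the formula of Chen and Prado for the number of meromorphic differentials on the Riemann sphere with one zero, poles of given orders, and arbitrary given residues. Cutting along the horizontal rays from the zero encodes each differential by a weighted plane tree, and a rooted tree is in turn encoded by a word. The formula follows by rotating words and applying Lagrange inversion. The proof needs no compactification or degeneration, and it treats all residues at once.
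\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix $n\geq 2$, positive integers $b_1,\ldots,b_n$, and complex numbers $r_1,\ldots,r_n$ with sum zero. Put $a=b_1+\cdots+b_n-2$, $\mu=(a,-b_1,\ldots,-b_n)$, and $\rho=(r_1,\ldots,r_n)$. In how many ways can one choose distinct points $z,p_1,\ldots,p_n\in\PP^1$ and a differential $\omega$ such that
$$ \operatorname{div}(\omega)=az-\sum_{i=1}^n b_ip_i \quad\text{and}\quad \Res_{p_i}\omega=r_i \ \text{ for all } i\,? $$
Two choices are identified if they differ by an automorphism of $\PP^1$ respecting the labels, and the answer is denoted by $N(\mu,\rho)$.

For a nonempty subset $J\subset\{1,\ldots,n\}$ we write
$$ r_J=\sum_{i\in J}r_i,\qquad b_J=\sum_{i\in J}b_i,\qquad f_J=\frac{(b_J-1)!}{(b_J-|J|)!}. $$
Gendron and Tahar \cite{GT} determined $N(\mu,\rho)$ when $r_J$ vanishes for at most one complementary pair of proper subsets. Chen and Prado then found the answer in general.

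\begin{thm}[{\cite[Theorem 1.2]{CP}}]
\label{thm:main}
For all $\mu$ and $\rho$ as above,
\begin{equation}
\label{eqn:main}
N(\mu,\rho)=\sum_{s\geq 1}(-1)^{s-1}(a+1)^{s-2}\sum_{\{J_1,\ldots,J_s\}} f_{J_1}\cdots f_{J_s},
\end{equation}
where the inner sum runs over the partitions of $\{1,\ldots,n\}$ into $s$ nonempty subsets with $r_{J_1}=\cdots=r_{J_s}=0$.
\end{thm}

The proof in \cite{CP} uses intersection theory on a compactified moduli space and imposes the conditions $r_J=0$ one at a time. Das \cite{Da} recently gave two further proofs, written for nonzero residues in characteristic $p\geq a+2$. The first obtains the count for general $\rho$ from B\'ezout's theorem, analyzes how the poles collide as $\rho$ specializes, and solves the resulting recursion. The second computes the multiplicities of the collision loci. Thus all three proofs have to account for the solutions that are lost when $\rho$ is special.

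In this paper we keep $\rho$ fixed and count the solutions directly. Our method attaches to the pole $p_i$ a letter of weight $r_i+(b_i-1)T$, where $T$ is an infinitely large symbol, and adds a blank letter of weight $-T$. A word whose partial sums are nonnegative and end at zero determines a diagram of noncrossing arcs, and each differential corresponds to exactly $a+1$ connected diagrams. The generating functions $E$ of all diagrams and $C$ of the connected ones satisfy
$$ E(t)=1+C(tE(t))\quad\text{and}\quad E=\exp F, $$
where $F$ collects the numbers $f_J$ with $r_J=0$. Lagrange inversion then gives \eqref{eqn:main}. In particular, the signs and the powers of $a+1$, whose origin is discussed in the introduction of \cite{CP}, come from expanding $E^{-(a+1)}=\exp(-(a+1)F)$. The only outside result we use beyond textbook material is the flat description of a pole, stated in Section~\ref{sec:flat}.

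Several ingredients come from earlier work. The decomposition into strips and half-planes is classical, and it underlies the classification of polynomial vector fields begun by Douady, Estrada, and Sentenac and completed by Branner and Dias \cite{BD}. Gendron and Tahar \cite{GT} encoded differentials with real residues by decorated trees, to which our trees are closely related. For simple poles, \eqref{eqn:main} was found by Kochetkov \cite{Ko} as a count of weighted plane trees, and by Sugiyama \cite{Su1,Su2} as a count of polynomials with given multipliers.

The closest work to ours is that of Lu and Song \cite{LS}. They reprove Kochetkov's formula by encoding trees as permutations, which they count by an induction over partitions involving Stirling numbers. The encoding in Section~\ref{sec:arcs} is essentially theirs, and we give a short proof of it using the noncrossing alternating trees of Gelfand, Graev, and Postnikov \cite{GGP}. The first identity above is the relation between moments and free cumulants \cite{Spe}, and the second is a form of Spitzer's identity \cite{Spi}. What we add is the weight $T$, which makes poles of any order behave like simple poles, and the observation that these two identities replace the induction. Our argument is tied to the complex numbers, and it would be interesting to find a similar model for the count of \cite{Da} in positive characteristic.

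Section~\ref{sec:flat} cuts a differential into flat pieces, and Section~\ref{sec:trees} records their gluing by a tree. Section~\ref{sec:arcs} passes from trees to words. Section~\ref{sec:count} counts the words and proves Theorem~\ref{thm:main}.

\section{Strips and half-planes}
\label{sec:flat}

Multiplying $\rho$ by a nonzero constant changes neither side of \eqref{eqn:main}. Since the group $\Lambda=\ZZ r_1+\cdots+\ZZ r_n$ is countable, we may assume from now on that
\begin{equation}
\label{eqn:rotate}
\Lambda\cap\RR=\{0\}.
\end{equation}
We use flat coordinates $\zeta$ with $\omega=2\pi\sqrt{-1}\,d\zeta$, so that the period of $d\zeta$ around a pole is the residue of $\omega$.

A \emph{piece} is a closed upper or lower half-plane marked at $0$, or a strip $\{0\leq\im\zeta\leq\im\lambda\}$ marked at $0$ and $\lambda$, where $\im\lambda>0$. We call $\lambda$ the \emph{weight} of the strip. A boundary line of a piece is a \emph{floor} if the piece lies above it, and a \emph{ceiling} otherwise. Its marked point divides it into a left ray and a right ray. A \emph{gluing} is a connected surface obtained from finitely many pieces by matching the left rays of the floors bijectively with the left rays of the ceilings, doing the same for the right rays, and identifying matched rays by translations.

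To go around an end of a gluing, start far out on a ray and cross the pieces in succession: upward through the left end of a strip, from left to right through an upper half-plane, downward through the right end of a strip, and from right to left through a lower half-plane. We call the resulting cyclic list of pieces a \emph{circuit}. It has one of the forms
\begin{equation}
\label{eqn:circuit}
(A),\qquad (B),\qquad (A_1U_1B_1L_1\cdots A_kU_kB_kL_k)\quad\text{with } k\geq 1.
\end{equation}
Here $U_j$ and $L_j$ are upper and lower half-planes, $A$ and $A_j$ are lists of strips crossed upward, and $B$ and $B_j$ are lists of strips crossed downward. The lists $A_j$ and $B_j$ may be empty. Each half-plane, and each end of each strip, occurs exactly once among the circuits. We write $w$ for the total weight of a list of strips.

We need the following standard fact (see \cite[Section 3]{Bo} or \cite[Section 2]{HKK}): \emph{adding one point for each circuit turns a gluing into a compact Riemann surface, on which $d\zeta$ is a meromorphic differential whose poles are the added points.} A loop following a circuit runs counterclockwise around its pole, and its direction turns by $-\pi$ in each half-plane. Hence the circuits in \eqref{eqn:circuit} give poles of $\omega$ of orders $1$, $1$, and $k+1$, with respective residues
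\begin{equation}
\label{eqn:residue}
w(A),\qquad -w(B),\qquad \sum_{j=1}^k\bigl(w(A_j)-w(B_j)\bigr).
\end{equation}
The next lemma is also well known, and we include a proof.

\begin{lem}
\label{lem:cut}
Every differential counted by $N(\mu,\rho)$ comes from a unique gluing whose marked points are all identified to $z$. This gluing has $a+1$ floors, and the weights of its strips lie in $\Lambda$.
\end{lem}

\begin{proof}
The flat surface $X=\PP^1\setminus\{p_1,\ldots,p_n\}$ is complete. A saddle connection, that is, a straight segment meeting $z$ exactly at its two endpoints, is a simple closed curve. Its period is thus one of the finitely many nonzero sums $r_J$, and it is not horizontal by \eqref{eqn:rotate}. So the $2(a+1)$ horizontal rays from $z$ are infinite. They divide a neighborhood of $z$ into $a+1$ upper and $a+1$ lower sectors of angle $\pi$.

Take an upper sector. If no saddle connection starts in it, following straight segments from $z$ maps the upper half-plane into $X$ by a local isometry. Otherwise take the saddle connection starting in it whose period $\lambda$ has the least imaginary part, which is unique by \eqref{eqn:rotate}. The same procedure then maps the strip of weight $\lambda$ into $X$. In both cases only the marked points are sent to $z$. Treat the lower sectors in the same way. Each strip is found twice, once from each of its marked points, and we keep one copy of it.

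Every sector is now occupied by exactly one piece. Gluing the pieces of adjacent sectors along their common rays gives a complete surface with a local isometry to $X$. Such a map is a covering, and it is an isomorphism because $z$ has only one preimage. The gluing is unique because its pieces are recovered by cutting $X$ along the horizontal rays from $z$.
\end{proof}

\section{Weighted trees}
\label{sec:trees}

In this section we encode each gluing by a tree in which the pole $p_i$ is spread over $b_i$ vertices.

Let $T$ be a formal symbol. We order the group $\ZZ T\oplus\Lambda$ by declaring $kT+\lambda$ positive if $k>0$, or if $k=0$ and $\im\lambda>0$. This is a total order by \eqref{eqn:rotate}. Our \emph{letters} are the \emph{labels} $1,\ldots,n$ and the \emph{blank} $\ast$, with weights
$$ w(i)=r_i+(b_i-1)T,\qquad w(\ast)=-T. $$
In all graphs and words below, each label is used at most once, while blanks may be repeated. A nonempty collection of letters with label set $J$ has total weight zero if and only if
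\begin{equation}
\label{eqn:balanced}
J\neq\emptyset,\quad r_J=0,\quad\text{and there are exactly } b_J-|J| \text{ blanks.}
\end{equation}
It then consists of $b_J$ letters.

A \emph{weighted graph} is a finite simple graph with a letter at each vertex and a positive weight in $\ZZ T\oplus\Lambda$ on each edge, subject to two conditions:
\begin{itemize}
\item each edge joins a vertex of positive weight, called \emph{black}, to a vertex of negative weight, called \emph{white};
\item the weights of the edges at a vertex add up to the absolute value of the weight of its letter.
\end{itemize}
Vertices of weight zero are allowed and are isolated. The letters of a weighted graph have total weight zero. A \emph{plane tree} is a tree with a cyclic order of the edges at each vertex, taken up to isomorphism.

\begin{prop}
\label{prop:trees}
The number of weighted plane trees with label set $\{1,\ldots,n\}$ is $N(\mu,\rho)$.
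\end{prop}

\begin{proof}
Take a differential and its gluing from Lemma~\ref{lem:cut}. In each circuit of the third form in \eqref{eqn:circuit}, group the half-planes into the pairs $e_j=\{U_j,L_j\}$. One can think of such a pair as a strip of infinite height. Call the strips and these pairs \emph{bands}. Each band has one floor and one ceiling, so there are $a+1$ bands. Define permutations $\sigma$ and $\tau$ of the bands by the rule
\begin{equation}
\label{eqn:glue}
\begin{aligned}
&\text{the left ray of the ceiling of $e$ is glued to the floor of $\sigma(e)$,}\\
&\text{the right ray of the floor of $e$ is glued to the ceiling of $\tau(e)$.}
\end{aligned}
\end{equation}
Form the graph whose edges are the bands, whose black vertices are the cycles of $\sigma$, and whose white vertices are the cycles of $\tau$. It is connected because the gluing is, and the cycles order the edges at each vertex.

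If $p_i$ is a simple pole, its circuit $(A)$ or $(B)$ is a black or a white vertex, which we label $i$. Otherwise its circuit has the third form with $k=b_i-1$, and it yields
\begin{equation}
\label{eqn:split}
\begin{aligned}
&\text{one black vertex } (A_1e_1A_2e_2\cdots A_ke_k), \text{ which we label } i,\\
&\text{and $k$ white vertices } (e_1B_1),\ldots,(e_kB_k), \text{ which we make blank.}
\end{aligned}
\end{equation}
In total there are $b_1+\cdots+b_n=a+2$ vertices and $a+1$ edges, so the graph is a plane tree. Let each strip keep its weight, and give $e_j$ the positive weight $T-w(B_j)$. Then the edge weights add up to $T$ at each blank, and by \eqref{eqn:residue} they add up to $|w(i)|$ at the vertex $i$. We have obtained a weighted plane tree.

Conversely, take a weighted plane tree with label set $\{1,\ldots,n\}$. It has $a+1$ edges by \eqref{eqn:balanced}. The coefficient of $T$ in an edge weight is a nonnegative integer, and we call the edge \emph{heavy} if this coefficient is nonzero. A blank has exactly one heavy edge, with coefficient $1$. A labeled white vertex has $b_i=1$ and hence has none. So every heavy edge has coefficient $1$ and ends at a blank, and the vertex $i$ has exactly $b_i-1$ heavy edges. For $b_i\geq 2$, the vertex $i$ and the blanks joined to it by heavy edges therefore have the form \eqref{eqn:split}, where the $e_j$ are the heavy edges and $e_j$ has weight $T-w(B_j)$.

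Replace each heavy edge by an upper and a lower half-plane, and each other edge by the strip of the same weight. Glue them by \eqref{eqn:glue}, where $\sigma$ and $\tau$ are given by the cyclic orders at the black and white vertices. Turning clockwise by $2\pi$ around a marked point leads from the floor of $e$ to the floor of $\sigma\tau(e)$. A plane tree has one face, so $\sigma\tau$ is a single cycle. Hence all marked points are identified to one point $z$ of angle $2\pi(a+1)$, and in particular the surface is connected. Reading \eqref{eqn:split} backward, we find one circuit for each label $i$, and its pole has order $b_i$ and residue $r_i$. The divisor of the differential has degree $a-\sum b_i=-2$, so the compact surface is $\PP^1$. The pairs $\{U_j,L_j\}$ of this gluing are the heavy edges we started from, so the two constructions are inverse to each other.
\end{proof}

\section{Arc diagrams}
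\label{sec:arcs}

In this section we place the vertices of a tree on a line, in such a way that the edges can be recovered from the order of the letters.

A \emph{diagram} is a weighted graph, possibly empty, whose vertices are arranged in order on a horizontal line, such that every edge has its black end on the left and the edges can be drawn as noncrossing arcs above the line. A tree is \emph{rooted} if one of its edges is distinguished.

\begin{lem}
\label{lem:rooted}
The number of connected diagrams with label set $\{1,\ldots,n\}$ is $(a+1)N(\mu,\rho)$.
\end{lem}

\begin{proof}
A tree in Proposition~\ref{prop:trees} has at least two labeled vertices, so its automorphisms fix an edge and are trivial. Hence it has $a+1$ distinct rootings. It suffices to show that connected diagrams with $\ell\geq 2$ vertices are plane trees containing the arc from the first vertex to the last, and that rooting them at this arc gives every rooted plane tree exactly once. This claim involves only the colors, so we ignore letters and weights and use induction on $\ell$.

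Let $v_1,\ldots,v_\ell$ be the vertices from left to right. If $v_1v_j$ is the longest arc at $v_1$, then no arc joins $\{v_1,\ldots,v_j\}$ to a later vertex, because $v_j$ is white and arcs do not cross. So a connected diagram contains the arc $v_1v_\ell$. Delete this arc and apply the same observation again, with $j=1$ if no arc at $v_1$ remains. The diagram falls into two connected diagrams, on $v_1,\ldots,v_j$ and on $v_{j+1},\ldots,v_\ell$. Conversely, any two connected diagrams placed side by side can be joined by an outer arc. Here either one may be a single vertex, which is black on the left and white on the right.

Rooted plane trees decompose in the same way. Deleting the root leaves an arbitrary ordered pair of trees, one at its black end and one at its white end. Each is a single vertex or is rooted at the edge next to the old root, taken clockwise at the black end and counterclockwise at the white end. In a diagram these two edges are the outer arcs of the two parts. The two decompositions thus agree, and the claim follows by induction.
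\end{proof}

The weight of a word is the sum of the weights of its letters. A word is \emph{balanced} if its weight is zero. An \emph{excursion} is a balanced word, possibly empty, all of whose prefixes have nonnegative weight.

\begin{lem}
\label{lem:words}
Reading the letters from left to right is a bijection from diagrams to excursions.
\end{lem}

\begin{proof}
In a diagram the weight of a prefix is the total weight of the arcs leaving it, so the word is an excursion.

Conversely, read an excursion while maintaining a pile. Each positive letter adds a layer on top, whose thickness is its weight. Each negative letter removes the absolute value of its weight from the layers present, and is joined to the owner of every layer it uses by an arc weighted by the amount taken. A letter of weight zero does nothing. Since the word is an excursion, the pile always suffices and is empty at the end. The ways of carrying out this process are exactly the weighted graphs on the word whose edges have their black ends on the left. Two arcs cross if and only if some negative letter takes from one layer while leaving part of a higher layer to a later letter. So there is exactly one diagram on the word, obtained by always removing from the top.
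\end{proof}

\section{Generating functions}
\label{sec:count}

In this section we count the connected diagrams. We work with power series in $t$ over the ring $\QQ[x_1,\ldots,x_n]/(x_1^2,\ldots,x_n^2)$. A word or diagram with $\ell$ letters and label set $J$ is counted by the monomial $x_Jt^\ell$, where $x_J=\prod_{i\in J}x_i$. The relations $x_i^2=0$ ensure that products count only objects with disjoint label sets.

Let $C(t)$ count the nonempty connected diagrams. Let $E(t)$ count all diagrams, or equivalently by Lemma~\ref{lem:words} all excursions, so that $E(0)=1$. Finally put
$$ F(t)=\sum_{J\neq\emptyset,\ r_J=0} f_J\,x_J\,t^{b_J}. $$

\begin{lem}
\label{lem:identities}
We have $E(t)=1+C(tE(t))$ and $E=\exp F$.
\end{lem}

\begin{proof}
In a nonempty diagram, let $\Delta$ be the connected component of the first vertex. If $\Delta$ has $\ell$ vertices, the other vertices lie in $\ell$ gaps, one to the right of each vertex of $\Delta$. An arc between two different gaps would pass over some vertex of $\Delta$ but not over the first one, so it would cross an arc of $\Delta$. Hence each gap holds a diagram of its own, and these diagrams are arbitrary. This proves the first identity.

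By \eqref{eqn:balanced}, for each nonempty $J$ with $r_J=0$ there are $b_J!/(b_J-|J|)!=b_Jf_J$ balanced words with label set $J$. So $tF'$ counts the nonempty balanced words. On the other hand, $tE'$ counts the excursions with a distinguished nonempty prefix $\alpha$. Write such an excursion as $\alpha\beta\gamma$, where $\beta$ is as short as possible subject to $\alpha\beta$ being balanced. Then $\gamma$ is an arbitrary excursion, and the remaining conditions on $\alpha$ and $\beta$ are
\begin{align*}
w(\alpha')&\geq 0 &&\text{for every prefix $\alpha'$ of $\alpha$,}\\
w(\beta')&>w(\beta) &&\text{for every prefix $\beta'\neq\beta$ of $\beta$.}
\end{align*}
They say exactly that $\beta$ is the shortest prefix of minimal weight in the balanced word $\beta\alpha$. Every nonempty balanced word has a unique such prefix. It is not the whole word, since the empty prefix also has weight zero. Thus $(\alpha,\beta,\gamma)\mapsto(\beta\alpha,\gamma)$ is a bijection proving $tE'=tF'\cdot E$. As $E(0)=1$ and $F(0)=0$, the second identity follows.
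\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We carry out Lagrange inversion with formal residues. Put $u=tE(t)$, so that $1+C(u)=u/t$ by Lemma~\ref{lem:identities}. Changing the variable from $u$ to $t$ and integrating by parts gives
\begin{align*}
[u^{a+2}]\,C(u)&=\Res\frac{(1+C(u))\,du}{u^{a+3}}=\Res\frac{du}{t\,u^{a+2}}\\
&=-\frac{1}{a+1}\Res\frac{dt}{t^2u^{a+1}}=-\frac{1}{a+1}\,[t^{a+2}]\exp\bigl(-(a+1)F(t)\bigr).
\end{align*}
Now take the coefficient of $x_1\cdots x_n$. On the left it is $(a+1)N(\mu,\rho)$ by Lemma~\ref{lem:rooted}. On the right, the coefficient of $x_1\cdots x_nt^{a+2}$ in $F^s/s!$ is the inner sum in \eqref{eqn:main}. Therefore
$$ (a+1)N(\mu,\rho)=\sum_{s\geq1}(-1)^{s-1}(a+1)^{s-1}\sum_{\{J_1,\ldots,J_s\}}f_{J_1}\cdots f_{J_s}, $$
and dividing by $a+1$ proves the theorem.
\end{proof}

We close with an example that has both a double pole and a zero residue.

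\begin{example}
Let $\mu=(2,-2,-1,-1)$ and $\rho=(0,r,-r)$ with $\im r>0$. The letters $1,2,3,\ast$ have weights $T,r,-r,-T$. There are $f_{\{1,2,3\}}+f_{\{1\}}f_{\{2,3\}}=6+1$ excursions that use all three labels. Four of them, namely $1{\ast}23$, $231{\ast}$, $123{\ast}$, and $21{\ast}3$, have disconnected diagrams. The other three are shown below.
\begin{center}
\begin{tikzpicture}[x=8mm,y=8mm]
\foreach \p/\q in {0/3,1/3,1/2,5/8,5/6,7/8,10/13,10/12,11/12}
  {\draw (\p,0) to[bend left=70] (\q,0);}
\foreach \p/\lab in {0/2,1/1,5/1,7/2,10/1,11/2}
  {\fill (\p,0) circle (2.2pt); \node at (\p,-0.45) {$\lab$};}
\foreach \p/\lab in {2/3,3/\ast,6/3,8/\ast,12/\ast,13/3}
  {\draw[fill=white] (\p,0) circle (2.2pt); \node at (\p,-0.45) {$\lab$};}
\end{tikzpicture}
\end{center}
They are the three rootings of the path with vertices $2,\ast,1,3$ and edge weights $r,T-r,r$. Hence $N(\mu,\rho)=1$, in agreement with the value $6/3-1$ given by \eqref{eqn:main}.
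\end{example}

\end{document}
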